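# A short proof of the diamond distance theorem for Nottingham algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avitabile and Mattarei proved that every diamond of a Nottingham algebra, past the first, has a type, and that consecutive diamonds lie at distance $q-1$. We give a short proof based on one first-order recurrence whose coefficients form an arithmetic progression. The recurrence treats all types at once and leaves a single configuration to exclude. The original proof quotes the sandwich property, the position of the third diamond, and the case of two consecutive diamonds of type $-1$. We prove these along the way.

## 1. Introduction

Let $L=\bigoplus_{i\ge1}L_i$ be an infinite-dimensional graded Lie algebra over a field $\mathbb F$, generated by the two-dimensional space $L_1$. Assume the *covering property*: $[w,L_1]=L_{i+1}$ for every nonzero $w\in L_i$. The two-dimensional components are called *genuine diamonds*, and $L$ is *thin* if it has one besides $L_1$. It is a *Nottingham algebra* if $\mathbb F$ has characteristic $p>3$ and the second genuine diamond is $L_q$, where $q>5$ is a power of $p$.

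Throughout, $L$ is a Nottingham algebra, and $x,y$ is a basis of $L_1$ with $[L_2,y]=0$. Operators act on the right, and we write $wX=[w,x]$ and $wY=[w,y]$. We quote one result, which concerns only degrees below $q$.

**Theorem (Caranti–Jurman [CJ]).** *In odd characteristic, if a thin Lie algebra has its second diamond in degree $k$, then its quotient by the components of degree at least $k$ is metabelian.*

For us this says that $y$ centralizes $L_2,\dots,L_{q-2}$. The same result is used in [AM1] to set up the definition of type. It allows one to choose $x$ so that $yX^q=0$, as we recall in Section 2. Then $x,y$ are *standard generators*.

Suppose $L_{m-1}$ is spanned by $w$. With respect to standard generators, types are defined as follows [CM, AM1].

- A genuine diamond $L_m$ has *type* $\mu\in\mathbb F$ if $wX^2=wY^2=0$ and $\mu\,wYX=(1-\mu)\,wXY$. It has *type* $\infty$ if $wX^2=wY^2=0$ and $wYX=-wXY$.
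- $L_m$ is a *fake diamond of type* $1$ if $wY=wX^2=0$.
- $L_m$ is a *fake diamond of type* $0$ if $wX=wY^2=0$.

A diamond $L_m$ of type $1$ and a diamond $L_{m+1}$ of type $0$ are regarded as two readings of the same fake diamond. As in [AM1], the reading may be chosen separately for each pair of consecutive diamonds.

**Theorem 1 (Avitabile–Mattarei [AM1]).**

(a) *No more than two consecutive homogeneous components of $L$ fail to be centralized by $y$.*

(b) *If $[L_{m-1},y]\ne0$ and $[L_m,y]\ne0$, then $L_m$ is a genuine diamond and has a type.*

(c) *If $m\ge3$, $[L_{m-2},y]=0$, $[L_{m-1},y]\neq0$ and $[L_m,y]=0$, then $L_m$ is a fake diamond of type $0$, and $L_{m-1}$ is one of type $1$.*

(d) *The degrees of any two consecutive diamonds differ by $q-1$, for a suitable reading of those that are fake.*

We deduce this from the following more explicit form.

**Theorem 2.** *There are integers $q=m_1<m_2<\cdots$ with the following properties.*

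(i) *The $L_{m_k}$ are precisely the components past $L_1$ that are genuine diamonds or have type $1$. Each of them has a type.*

(ii) *The element $y$ centralizes $L_i$ whenever $m_k<i<m_{k+1}-1$.*

(iii) *The difference $m_{k+1}-m_k$ is $q-2$, $q-1$ or $q$. If it is $q-2$, then $L_{m_{k+1}}$ has type $1$. If it is $q$, then $L_{m_k}$ has type $1$.*

(iv) *If $k\ge 2$ and $m_k-m_{k-1}=q-2$, then $y$ centralizes $L_{m_k+1},\dots,L_{m_k+q-2}$.*

Part (iv) is not needed for Theorem 1. It is the supplementary statement on type $0$ from [AM1], which also appears in the later formulation [AM2, Theorem 3.1].

### The previous proof

The only earlier proof I know is that of [AM1]. The sequel [AM2] and the recent classification of Nottingham algebras [ACM] both quote it. Besides [CJ], that proof relies on:

- the sandwich theorem $Y^2=0$ of Mattarei [Ma];
- the base of its induction, that $y$ centralizes $L_{q+1},\dots,L_{2q-3}$, due to Caranti and Mattarei [CM] and, for $p=5$, to Young [Yo];
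- the case of two consecutive diamonds of type $-1$, due to Caranti [Ca].

Its inductive step leads to a system of binomial congruences, which is solved by two number-theoretic lemmas. The types $2$, $1$, $-1$ and $0$ then need separate calculations. A further case analysis over pairs of consecutive diamonds assembles the induction.

### What is new

The theorems are those of Avitabile and Mattarei, and the contribution here is the proof. It assumes none of the three results just listed. The recurrence (7) replaces the binomial congruences, both number-theoretic lemmas, and the calculations for types $2$ and $1$. We read every fake diamond as having type $1$, so the induction has a single kind of step and Theorem 1 needs no calculation for type $0$.

Several ideas are borrowed. Standard generators and relation (3) go back to [Ca]. In the chain calculations of [AM1] that relation settles one subcase for type $1$, whereas here it drives the main argument. Lemma 3 adapts calculations of [Ma]. Obtaining types from $X^q=0$ follows [AM1]. Looking back to the preceding diamond, as in Section 4.2, follows [CM, AM1].

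## 2. Preliminaries

Put $y_j=yX^j$, and let $C=\ker Y$ be the centralizer of $y$. It is a subalgebra, and it contains $y_0,\dots,y_{q-3}$ by [CJ]. We use the generalized Jacobi identity

$$[w,gX^j]=\sum_{i=0}^j(-1)^i\binom ji\,[wX^i,g]\,X^{j-i}.\tag{1}$$

Since $(1-t)^q=1-t^q$ in characteristic $p$, the coefficient $(-1)^i\binom ji$ equals $1$ when $j=q-1$, and equals $i+1$ when $j=q-2$. The covering property gives

$$0\ne w\in L_i\cap C\quad\Longrightarrow\quad L_{i+1}=\mathbb F\,wX\neq0.\tag{2}$$

**Lemma 3.** *Let $e$ be homogeneous with $e,eX\in C$. Suppose that $c=eX^2Y$ is nonzero, of degree $d$. Then*

$$c\in C,\qquad L_{d+1}=\mathbb F\,cX\subseteq C,\qquad L_{d+2}=\mathbb F\,cX^2\subseteq C,\qquad cX^3\ne0.$$

*Proof.* As $q\ge7$, we have $y_2,y_3,y_4\in C$. By (1),

$$c=[e,y_2],\qquad cX=[eX,y_2]+[e,y_3],\qquad 6\,cX^2=4[eX,y_3]+3[e,y_4]+eX^4Y.$$

The first two identities give $c,cX\in C$, so $L_{d+1}=\mathbb F\,cX\subseteq C$ by (2). Since $eX^4\in L_{d+1}$, we have $eX^4Y=0$, and the third identity gives $cX^2\in C$. The remaining claims follow from (2). ∎

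Put $v=y_{q-2}$ and $z=vY$. Then $vX,z$ is a basis of $L_q$, and Lemma 3 applies with $e=y_{q-4}$ and $c=z$. By (1) we have $-vXY=[y,y_{q-1}]=zX+vXY$, that is,

$$zX+2\,vXY=0.\tag{3}$$

Replacing $x$ by $x+\lambda y$ leaves $v$ and $z$ unchanged, and adds $\frac\lambda2zX$ to $vX^2$. Since $zX$ spans $L_{q+1}$, a unique $\lambda$ makes $yX^q=vX^2$ vanish. We fix this choice of $x$. The derivation $X^q$ kills both generators, so $X^q=0$.

Finally, write $wS=[w,v]$. Then $[w,z]=wSY-wYS$ for all $w\in L$.

## 3. From one diamond to the next

A *string ending in degree $m$* is a sequence $a_2,\dots,a_{q-1}$ of homogeneous elements, with $a_{i+1}=a_iX$, such that

- $a_{q-2}$ spans $L_{m-1}$, $\ a_{q-1}\ne0$, and $a_{q-1}X=0$;
- $a_2,\dots,a_{q-3}\in C$, and $L_{m+1},L_{m+2}\subseteq C$.

By Section 2, $y_2,\dots,y_{q-1}$ is a string ending in degree $q$. We call it the *first string*.

Given any string, put $b_i=a_{q-1}YX^{i-1}\in L_{m+i}$ for $i\ge1$. By the covering property $b_1$ spans $L_{m+1}$. Hence there is a scalar $\nu$ with

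$$a_{q-2}YX=(\nu-1)\,b_1.$$

Also $a_{q-2}Y=[a_{q-4},y_2]\in C$. It follows that $L_m$ is a diamond of type $1/\nu$, where $1/0=\infty$:

- If $\nu=1$, then (2) forces $a_{q-2}Y=0$, so $L_m$ is fake of type $1$.
- If $\nu\ne1$, put $b_0=(\nu-1)^{-1}a_{q-2}Y\in C$, so that $b_0X=b_1$. Since $X$ kills $a_{q-1}$ but not $b_0$, these two elements are independent. So $L_m$ is genuine, and it satisfies the relations of type $1/\nu$.

From $X^q=0$ we get

$$b_{q+1}=0,\qquad\text{and}\qquad b_q=0\ \text{ if }\nu\ne1.\tag{4}$$

By (2) and (4) there is a least $h\geq 1$ with $b_h\notin C$, and $b_i$ spans $L_{m+i}$ for $1\le i\le h$. The definition of a string gives $h\ge3$. Put $c=b_hY$. Lemma 3 with $e=b_{h-2}$ yields

$$c\in C,\qquad L_{m+h+2}=\mathbb F\,cX\subseteq C,\qquad L_{m+h+3}\subseteq C,\qquad cX^3\ne0.\tag{5}$$

The next lemma is the main step.

**Lemma 4.** *Either $h\ge q-2$, or*

$$h=q-4,\qquad \nu=-1,\qquad b_{q-3}Y=-2\,cX.$$

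In the second case we call the string *exceptional*.

*Proof.* Expand $a_iS=[a_i,yX^{q-2}]$ by (1). Only the terms involving $a_{q-2}Y$ and $a_{q-1}Y$ survive, and their coefficients are $-(i+1)$ and $-i$. Therefore

$$a_iS=\sigma_ib_i\quad(2\le i\le q-1),\qquad\text{where }\ \sigma_i=1-(i+1)\nu.\tag{6}$$

If $a,aX\in C$, then

$$[a,zX]=aSYX-aXSY,\qquad [a,vXY]=aSXY-aXSY.$$

So (3) gives $aSYX=3\,aXSY-2\,aSXY$. Take $a=a_i$ and use $3\sigma_{i+1}-2\sigma_i=\sigma_{i+3}$. We obtain

$$\boxed{\ \sigma_{i+3}\;b_{i+1}Y=\sigma_i\;b_iYX\qquad(2\le i\le q-4).\ }\tag{7}$$

Suppose $h\le q-3$. We apply (7) three times.

1. Taking $i=h-1$ gives $\sigma_{h+2}\,c=0$, so $(h+3)\nu=1$. Hence $h\ne q-3$, $\ \nu\ne0$, and $\sigma_i=(h+2-i)\nu$ for all $i$.
2. Now $h\le q-4$, and taking $i=h$ gives $b_{h+1}Y=-2\,cX$.
3. If $h\le q-5$, then taking $i=h+1$ gives $b_{h+2}Y=cX^2\ne0$. This is impossible, because $b_{h+2}\in L_{m+h+2}\subseteq C$ by (5).

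Thus $h=q-4$, and $(h+3)\nu=1$ gives $\nu=-1$. ∎

**Lemma 5.** *Let $n$ be largest with $b_n\ne0$. Then $n\in\{h,h+1\}$, and $b_{n-q+3},\dots,b_n$ is a string ending in degree $m+n$. The diamond $L_{m+n}$ has type $1$ if and only if $n=h$.*

We call this string the *successor* of the given one.

*Proof.* In both cases of Lemma 4, (4) gives $b_{h+4}=0$. By (5) we have $b_{h+2}=\kappa\,cX$ for some scalar $\kappa$. Then $\kappa\,cX^3=b_{h+4}=0$, so $\kappa=0$. Hence $n\in\{h,h+1\}$.

If the string is not exceptional, then $n-q+3\ge1$. If it is exceptional, then $n=q-3$ and $b_0\in C$ is defined. In either case the listed terms exist, all but the last two lie in $C$, and $b_{n-1}$ spans $L_{m+n-1}$.

The inclusions $L_{m+n+1},L_{m+n+2}\subseteq C$ follow from (5). When $n=h$ we also use that $L_{m+h+1}=\mathbb F c$, by the covering property. Finally, $L_{m+n}$ has type $1$ exactly when $b_{n-1}Y=0$, that is, when $n=h$. ∎

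Starting from the first string and taking successors, we obtain strings ending in degrees $q=m_1<m_2<\cdots$.

## 4. None of these strings is exceptional

### 4.1. The first string

Suppose the first string is exceptional. Then $z=-2b_0$ and $b_{q-2}=0$, so

$$zX^{q-2}=zX^{q-1}=0.$$

Put $c_i=cX^i$, and mark the data of the successor with primes. We have

$$a'_{i+2}=b_i,\qquad b'_i=-2c_i,\qquad \nu'=\tfrac12.$$

Since $\nu'\ne\pm1$, Lemma 4 and (4) give $h'\in\{q-2,q-1\}$. In particular $c_0,\dots,c_{q-3}\in C$. Put $P=c_{q-2}Y$ and $Q=c_{q-1}Y$. By (5) for the successor, at least one of $PX^3$ and $QX^3$ is nonzero. We show that both vanish.

By (6) for the successor, and by (1),

$$b_iS=(i+1)c_{i+2}\quad(0\le i\le q-3),\qquad c_0S=-P,\qquad c_1S=-2PX-Q.$$

Hence $[b_i,z]=b_iSY-b_iYS$ vanishes unless $i=q-4$ or $i=q-3$, and

$$E:=[b_{q-4},z]=-2P,\qquad G:=[b_{q-3},z]=-4(PX+Q).$$

Now (1) gives

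$$0=[b_0,zX^{q-2}]=-3EX^2-2GX,\qquad 0=[b_0,zX^{q-1}]=EX^3+GX^2.$$

Apply $X$ to the first equation and compare it with the second. This gives $EX^3=GX^2=0$. Therefore $PX^3=0$ and $QX^2=0$, a contradiction.

### 4.2. The later strings

By Section 4.1 we have $zX^i\in C$ for $0\le i\le q-3$. So (1) gives $[z,y_{q-4}]=0$.

Let $k\ge2$, and assume inductively that the $(k-1)$st string is not exceptional. Let $u$ be its last term, and put $s=q-(m_k-m_{k-1})$. By (4) and Lemmas 4 and 5, we have $s\in\{0,1,2\}$, and $s=2$ forces $L_{m_k}$ to have type $1$.

Let $a_i,b_i,\nu,c$ now refer to the $k$th string. By construction $a_i=uYX^{i-s}$, and we use this formula to define $a_i$ for all $i\ge s$. Then $a_s,\dots,a_{q-3}\in C$. The computation of (6) remains valid for $s\le i\le q-1$, provided $\nu\ne1$ when $i=0$.

Since $uX=0$, (1) gives $[u,y_j]=a_{s+j}$. In particular $[u,z]=a_{s+q-2}Y-a_sS$. Also $a_{s+q-4}\in C$; for $s=2$ this holds because $L_{m_k}$ has type $1$. As $z$ and $y_{q-4}$ commute, we have $[[u,z],y_{q-4}]=[[u,y_{q-4}],z]$, which now reads

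$$[\,a_{s+q-2}Y-a_sS,\ y_{q-4}\,]=a_{s+q-4}SY.\tag{8}$$

Suppose the $k$th string is exceptional. Then $s\ne2$, and

$$a_iS=(i+2)b_i,\qquad a_{q-2}Y=-2b_0,\qquad b_{q-4}Y=c,\qquad b_{q-3}Y=-2\,cX.$$

- If $s=0$, then (8) reads $-4[b_0,y_{q-4}]=-2c$. By (1), $[b_0,y_{q-4}]=-c$. Hence $6c=0$.
- If $s=1$, then (8) reads $-2[b_1,y_{q-4}]=2\,cX$. By (1), $[b_1,y_{q-4}]=-4\,cX-b_{q-3}Y=-2\,cX$. Hence $2\,cX=0$.

Since $p>3$, both conclusions contradict (5). This completes the induction.

## 5. Proofs of the theorems

*Proof of Theorem 2.* Consider the $k$th string, for which $n=m_{k+1}-m_k$. We have shown that

$$q-2\le h\le n\le q,\qquad n\le h+1.$$

(i) Each $L_{m_k}$ is a diamond of nonzero type, by Section 3. Every other component past $L_1$ is spanned either by some $y_j$ with $j\le q-2$, or by an element $b_j$ with $1\le j<n$ belonging to one of the strings. Such a component is one-dimensional and is not killed by $X$. So it is neither a genuine diamond nor of type $1$.

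(ii) For $1\le j\le n-2$ we have $j<h$, so $L_{m_k+j}=\mathbb F b_j\subseteq C$.

(iii) If $n=q-2$, then $n=h$, and $L_{m_{k+1}}$ has type $1$ by Lemma 5. If $n=q$, then $\nu=1$ by (4).

(iv) This is the case $s=2$ of Section 4.2. Here $\nu=1$, so $a_iS=-ib_i$. Since $a_q=0$, equation (8) reads $2[b_2,y_{q-4}]=2\,b_{q-2}Y$. But $h\ge q-2$, so (1) gives $[b_2,y_{q-4}]=-b_{q-2}Y$. Hence $b_{q-2}Y=0$, that is, $h\ge q-1$. ∎

*Proof of Theorem 1.* By [CJ], Section 3 and Theorem 2(ii), the maximal runs of consecutive components not centralized by $y$ are:

- the single component $L_1$;
- the pair $L_{m_k-1},L_{m_k}$, whenever $L_{m_k}$ is genuine;
- the single component $L_{m_k}$, whenever it has type $1$.

Together with Theorem 2(i), this proves (a) and (b).

If $L_{m_k}$ has type $1$, then it is one-dimensional and killed by $X$, and $L_{m_k+1}\subseteq C$. So $L_{m_k+1}$ has type $0$, which proves (c). Every diamond of type $0$ arises in this way, because no other one-dimensional component is killed by $X$.

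For (d), the first two diamonds have degrees $1$ and $q$. For any later pair we use Theorem 2(iii).

- If $m_{k+1}-m_k=q-1$, there is nothing to do.
- If $m_{k+1}-m_k=q-2$, read the later diamond as $L_{m_{k+1}+1}$, of type $0$.
- If $m_{k+1}-m_k=q$, read the earlier diamond as $L_{m_k+1}$, of type $0$.

In each case the degrees differ by $q-1$. ∎

The sandwich property of Nottingham algebras also follows. The image of $Y$ is spanned by $y_1$ and the elements $a_{q-2}Y$ and $a_{q-1}Y$ of the successive strings. All of these lie in $C$, so $Y^2=0$.
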